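\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\numberwithin{equation}{section}

\newcommand{\dimnuc}{\mathrm{dim}_{\mathrm{nuc}}}
\newcommand{\dimrok}{\mathrm{dim}_{\mathrm{Rok}}}
\newcommand{\asdim}{\mathrm{asdim}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Rokhlin dimension and periodization]{Rokhlin dimension and nuclear dimension:\\ a short proof by periodization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Fang and Wu bounded the nuclear dimension of a crossed product by a residually compact group in terms of the Rokhlin dimension of the action, the asymptotic dimension of a box space, and the nuclear dimension of the coefficient algebra. We give a short proof of their theorem, with the same hypotheses and the same bound. We compress the regular representation and sum the resulting kernels over the cosets of a cocompact lattice. The composite of these two operations is multiplication by a scalar function close to $1$. We also shorten the proofs of their theorems on $D$-absorption and stability.
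\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Rokhlin-type conditions on an action $\alpha\colon G\to\mathrm{Aut}(A)$ are a standard way to make the crossed product $A\rtimes_\alpha G$ inherit regularity from $A$. The classical conditions ask for towers of projections (see, e.g., \cite{Izu04}), which many C*-algebras cannot supply. Hirshberg, Winter and Zacharias \cite{HWZ15} allowed instead a bounded number of towers of positive elements. They showed that, for finite groups and for $\mathbb{Z}$, finiteness of the resulting Rokhlin dimension suffices to preserve finite nuclear dimension. Their theorem was extended to compact groups in \cite{Gar17}, to residually finite groups in \cite{SWZ19}, and to flows in \cite{HSWW17}.

Cao, Fang and Wu \cite{CFW26} recently treated all these groups at once. They call a second countable locally compact group \emph{residually compact} if it has a sequence $\sigma$ of closed cocompact subgroups with trivial intersection. The subgroups are not assumed to be normal or nested. The purpose of this note is to give a short proof of their main theorem. The terms in it are recalled in Sections~\ref{sec:prelim}--\ref{sec:rok}, and a superscript $+1$ adds one to a dimension.

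\begin{theoremx}[{\cite[Theorem~B]{CFW26}; see Theorem~\ref{thm:dimnuc}}]\label{thmA}
For every action $\alpha$ of a second countable residually compact group $G$ on a separable C*-algebra $A$, and every regular residually compact approximation $\sigma$ of $G$,
\[
\dimnuc^{+1}(A\rtimes_\alpha G)\leq \asdim^{+1}(\Box_\sigma G)\cdot\dimrok^{+1}(\alpha,\sigma)\cdot\dimnuc^{+1}(A).
\]
\end{theoremx}

As in \cite{HSWW17,CFW26}, the Rokhlin towers reduce the problem to approximately factoring the canonical map $A\rtimes_\alpha G\to C(G/H,A)\rtimes G$, for a suitable $H\in\sigma$, through algebras whose nuclear dimension is at most that of $A$. In \cite{CFW26} this takes several steps. The group is first shown to be amenable. Regular representations are then used to compare two completions of a convolution algebra, one of which is identified with a hereditary subalgebra of $C_0(G,A)\rtimes G$. A conditional expectation onto this algebra is constructed using Tomiyama's theorem, and Takai duality is applied.

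We need none of these steps. If an open set $U\subseteq G$ injects into $G/H$, then the single formula
\[
\Theta(k)(t,z)=\sum_{x\in z}\alpha_x\bigl(k(x,t^{-1}x)\bigr)\qquad(t\in G,\ z\in G/H)
\]
turns composition of $A$-valued kernels on $U\times U$ into convolution in $C(G/H,A)\rtimes G$. Since $A\otimes\K(L^2(U))$ is exhausted by copies of $M_n(A)$, the map $\Theta$ is automatically contractive, even for the full crossed product norm. We never need to know its kernel or its range, or to map back onto that range. The kernels to which we apply it come from the regular representation of $A\rtimes_\alpha G$ itself, and on them the automorphisms in the formula cancel.

The ingredients have the following origins. Compressing the regular representation by a slowly varying partition of unity is the method used for discrete groups in \cite{HWZ15,SWZ19}, and for Roe algebras in \cite[Theorem~8.5]{WZ10}. On rank one kernels, $\Theta$ is essentially an inner product of Green's imprimitivity bimodule \cite{Gre78}. For commutative coefficients, the related pair groupoids over tubes appear in \cite{HW21,EFR23}. Our contribution is the observation that combining the compression with $\Theta$ removes the intermediate steps above.

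The lemmas used for Theorem~\ref{thmA} also lead quickly to the other two permanence theorems of \cite{CFW26}.

\begin{theoremx}[{\cite[Theorem~C]{CFW26}; see Theorem~\ref{thm:absorb}}]\label{thmB}
In the setting of Theorem~\ref{thmA}, suppose that $\asdim(\Box_\sigma G)$ is finite and that $\alpha$ has finite Rokhlin dimension with commuting towers along $\sigma$. If $A$ absorbs a strongly self-absorbing C*-algebra $D$, then so does $A\rtimes_\alpha G$.
\end{theoremx}

Here we keep the construction of \cite{HSWW17,CFW26} (see also \cite{Sza19}) and simplify only its verification. We compute pointwise on the spectrum of the algebra generated by the towers, a viewpoint familiar for compact groups from \cite{GHS21}.

\begin{theoremx}[{\cite[Theorem~D]{CFW26}; see Theorem~\ref{thm:stable}}]\label{thmC}
Let $\alpha$ be an action of a second countable locally compact group $G$ on a separable C*-algebra $A$. If $\dimrok(\alpha,H)<\infty$ for some closed cocompact subgroup $H$ that is not open, then $A\rtimes_\alpha G$ is stable.
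\end{theoremx}

The proof in \cite{CFW26} uses $C^*(G)$-bimodule maps and a refinement of the Hjelmborg--R{\o}rdam criterion. We use only positivity and the original criterion, adapting an argument of Hirshberg, R{\o}rdam and Winter for $C_0(X)$-algebras \cite[Section~3]{HRW07}. For a single tower, compare also \cite{BS16}.

Section~\ref{sec:prelim} lists the standard facts we use. Section~\ref{sec:box} constructs the partition of unity, Section~\ref{sec:rok} carries Rokhlin towers over to crossed products, and Section~\ref{sec:dimnuc} proves Theorem~\ref{thmA}. Sections~\ref{sec:absorb} and~\ref{sec:stable}, on which Theorem~\ref{thmA} does not depend, prove Theorems~\ref{thmB} and~\ref{thmC}. No result of \cite{CFW26} is used.

\section{Preliminaries}\label{sec:prelim}

\subsection{Crossed products}

Throughout, $G$ is a second countable locally compact group, $A$ is a separable C*-algebra, and $\alpha$ is a point-norm continuous action of $G$ on $A$. Crossed products are full, and we put $E=A\rtimes_\alpha G$. The full crossed product is an exact functor, and it commutes with tensoring by a commutative C*-algebra carrying the trivial action \cite{Wil07}.

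For a compact $G$-space $Z$, let $G$ act on $C(Z,A)$ by $\beta_t(g)(z)=\alpha_t(g(t^{-1}z))$. We write
\[
B_Z=C(Z,A)\rtimes_\beta G,\qquad j\colon E\to B_Z,
\]
where $j$ is induced by the inclusion of $A$ as constant functions. The algebra $B_Z$ is a completion of $C_c(G\times Z,A)$, and $\|f\|\leq\int_G\sup_z\|f(t,z)\|\,dt$. When $G$ is unimodular, the operations are
\begin{equation}\label{eq:conv}
\begin{aligned}
(f*g)(t,z)&=\int_G f(r,z)\,\alpha_r\bigl(g(r^{-1}t,r^{-1}z)\bigr)\,dr,\\
f^*(t,z)&=\alpha_t\bigl(f(t^{-1},t^{-1}z)\bigr)^*.
\end{aligned}
\end{equation}
A group with a discrete cocompact subgroup is unimodular \cite[Section~9.1]{DE14}.

\subsection{Central sequence algebras}

We regard $A$ as the constant sequences in $A_\infty=\ell^\infty(\N,A)/c_0(\N,A)$. Kirchberg's algebra $F_\infty(A)$ is the quotient of $A_\infty\cap A'$ by the annihilator of $A$ \cite{Kir06}. It is unital, and $x\otimes a\mapsto xa$ defines a $*$-homomorphism $F_\infty(A)\otimes_{\max}A\to A_\infty$ sending $1\otimes a$ to $a$.

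Let $\ell^{\infty,(\alpha)}(\N,A)$ consist of the bounded sequences whose orbit maps are norm continuous. We write $A_\infty^{(\alpha)}$ for its image in $A_\infty$, and $F_\infty^{(\alpha)}(A)$ for the image of $A_\infty^{(\alpha)}\cap A'$ in $F_\infty(A)$. The group $G$ acts continuously on these three algebras.

\subsection{Order zero maps and nuclear dimension}

A completely positive contractive (c.p.c.) map has \emph{order zero} if it preserves orthogonality. We have $\dimnuc(C)\leq n$ if $\mathrm{id}_C$ is a point-norm limit of sums $\sum_{m=0}^n\gamma_m\circ\kappa_m$, where $\kappa_m\colon C\to N_m$ is c.p.c., $N_m$ is finite-dimensional, and $\gamma_m\colon N_m\to C$ is c.p.c.\ order zero \cite{WZ10}. Let $\tau\in C_0((0,1])$ be the identity function. We use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The formula $\varphi(c)=\pi(\tau\otimes c)$ gives a bijection between c.p.c.\ order zero maps $\varphi$ on $C$ and $*$-homomorphisms $\pi$ on $C_0((0,1])\otimes C$ \cite[Corollary~4.1]{WZ09}.
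\item\label{F2} A c.p.c.\ order zero map from a finite-dimensional C*-algebra to a quotient has a c.p.c.\ order zero lift \cite[Remark~2.4]{KW04}.
\item\label{F3} $\dimnuc(A\otimes\K(\mathcal H))\leq\dimnuc(A)$ for every separable Hilbert space $\mathcal H$ \cite[Section~2]{WZ10}.
\end{enumerate}

\section{Box spaces and asymptotic dimension}\label{sec:box}

This section contains all the geometry that we need. Fix a proper right-invariant metric $\rho$ inducing the topology of $G$ \cite{Str74}, and put $|t|=\rho(t,1)$. Then $\rho(x,t^{-1}x)=|t|$ for all $x,t\in G$. For a closed subgroup $H$, let $q\colon G\to G/H$ be the quotient map, and give $G/H$ the metric $\rho(xH,yH)=\inf_{h\in H}\rho(x,yh)$.

\begin{definition}[{\cite{CFW26}}]
Let $\sigma$ be a sequence of closed cocompact subgroups of $G$. The \emph{box space} $\Box_\sigma G$ is the coarse disjoint union of the metric spaces $G/H$ for $H\in\sigma$. We call $\sigma$ \emph{regular} if for each compact $K\subseteq G$ some $H\in\sigma$ makes $q$ injective on every right translate of $K$.
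\end{definition}

By right invariance, regularity provides for each $r>0$ some $H\in\sigma$ such that $q$ is injective on all balls of radius $r$. Such an $H$ is discrete. Recall also that a metric space has \emph{asymptotic dimension} at most $s$ if, for each $r>0$, it is covered by $s+1$ families of uniformly bounded sets such that distinct members of one family are at distance at least $r$.

The next lemma is an $\ell^2$-normalized form of the partitions of unity in \cite{SWZ19,Sza19,CFW26}.

\begin{lemma}\label{lem:box}
Let $\sigma$ be regular with $\asdim(\Box_\sigma G)\leq s$, and let $R>0$. There are a discrete $H\in\sigma$, relatively compact open sets $U_0,\dots,U_s\subseteq G$ on each of which $q$ is injective, and functions $\xi_i\in C_c(U_i)$ with values in $[0,1]$, such that
\[
c(t,z):=\sum_{i=0}^s\sum_{x\in z}\xi_i(x)\,\xi_i(t^{-1}x)\qquad(t\in G,\ z\in G/H)
\]
satisfies $0\leq 1-c(t,z)\leq(s+1)|t|^2/R^2$.
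\end{lemma}

\begin{proof}
Cover $\Box_\sigma G$ by $s+1$ families of sets of diameter less than some $L$, with distinct members of a family at distance at least $4R$. Choose $H\in\sigma$ such that $q$ is injective on all balls of radius $L+2R$. The nonempty traces of these sets on $G/H$ form families $\mathcal V_0,\dots,\mathcal V_s$, which are finite because $G/H$ is compact. For each member $V$ pick $g_V\in q^{-1}(V)$, and put
\begin{gather*}
\widetilde V=\{x\in q^{-1}(V):\rho(x,g_V)<L\},\qquad W_i=\bigcup_{V\in\mathcal V_i}\widetilde V,\\
U_i=\{x\in G:\rho(x,W_i)<2R\}.
\end{gather*}
Then $q(\widetilde V)=V$, so every coset meets some $W_i$. Each $U_i$ is open and bounded.

Suppose that $x,x'\in U_i$ and $q(x)=q(x')$. Choose $V,V'\in\mathcal V_i$ with $\rho(x,\widetilde V)<2R$ and $\rho(x',\widetilde{V'})<2R$. Then $\rho(V,V')<4R$, so $V=V'$. Thus $x$ and $x'$ lie in the ball of radius $L+2R$ about $g_V$, and $x=x'$.

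Now set
\[
u_i(x)=\max\{0,\,1-\rho(x,W_i)/R\},\qquad u(x)=\bigl(u_i(xh)\bigr)_{i,h}\in\ell^2(\{0,\dots,s\}\times H).
\]
The vector $u(x)$ has at most $s+1$ nonzero coordinates, and one of them equals $1$. Each coordinate is a $(1/R)$-Lipschitz function of $x$. Hence
\[
\|u(x)\|\geq1,\qquad \|u(x)-u(y)\|^2\leq 2(s+1)\rho(x,y)^2/R^2.
\]
Put $\xi_i(x)=u_i(x)/\|u(x)\|$. Since $\|u(x)\|$ depends only on $xH$, for $y=t^{-1}x$ we have
\[
1-c(t,xH)=1-\frac{\langle u(x),u(y)\rangle}{\|u(x)\|\,\|u(y)\|}
\leq\frac{\|u(x)-u(y)\|^2}{2\,\|u(x)\|\,\|u(y)\|}\leq\frac{(s+1)|t|^2}{R^2}.
\]
The left side is nonnegative by the Cauchy--Schwarz inequality.
\end{proof}

\section{Rokhlin dimension}\label{sec:rok}

We next recall Rokhlin dimension and its effect on crossed products.

\begin{definition}[{\cite{HSWW17,CFW26}}]\label{def:rok}
For a closed cocompact subgroup $H\leq G$, the number $\dimrok(\alpha,H)$ is the least $d$ for which there are equivariant c.p.c.\ order zero maps
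\[
\varphi_0,\dots,\varphi_d\colon C(G/H)\to F_\infty^{(\alpha)}(A)\quad\text{with}\quad\sum_{l=0}^d\varphi_l(1)=1.
\]
We set $\dimrok(\alpha,\sigma)=\sup_{H\in\sigma}\dimrok(\alpha,H)$. Requiring the ranges of the $\varphi_l$ to commute defines the versions \emph{with commuting towers}, written $\dimrok^{\mathrm c}$.
\end{definition}

The following functoriality argument is taken from the preliminaries of \cite{HSWW17}. We include it for completeness.

\begin{lemma}\label{lem:rok}
Let $Z$ be a compact $G$-space, and let $\varphi_0,\dots,\varphi_d\colon C(Z)\to F_\infty^{(\alpha)}(A)$ be equivariant c.p.c.\ order zero maps with $\sum_l\varphi_l(1)=1$. There are c.p.c.\ order zero maps $\Phi_0,\dots,\Phi_d\colon B_Z\to E_\infty$ such that
\[
\sum_{l=0}^d\Phi_l(j(b))=b\qquad(b\in E).
\]
If $\varphi_l$ is a $*$-homomorphism, then so is $\Phi_l$.
\end{lemma}

\begin{proof}
The coordinate evaluations induce a $*$-homomorphism $\ell^{\infty,(\alpha)}(\N,A)\rtimes G\to\ell^\infty(\N,E)$ that maps $c_0(\N,A)\rtimes G$ into $c_0(\N,E)$. By exactness it descends to $A_\infty^{(\alpha)}\rtimes G\to E_\infty$. By \ref{F1}, the assignment $\tau\otimes g\otimes a\mapsto\varphi_l(g)a$ determines an equivariant $*$-homomorphism $C_0((0,1])\otimes C(Z)\otimes A\to A_\infty^{(\alpha)}$. Taking crossed products and composing, we obtain a $*$-homomorphism
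\[
\pi_l\colon C_0((0,1])\otimes B_Z\to A_\infty^{(\alpha)}\rtimes G\to E_\infty .
\]
Put $\Phi_l=\pi_l(\tau\otimes\cdot\,)$. For $f\in C_c(G,A)$, the element $\Phi_l(j(f))$ is the image of the function $t\mapsto\varphi_l(1)f(t)$, and these functions sum to $f$. If $\varphi_l$ is multiplicative, then $\pi_l$ factors through evaluation at $1\in(0,1]$, so $\Phi_l$ is multiplicative.
\end{proof}

\section{Nuclear dimension of crossed products}\label{sec:dimnuc}

We come to the periodization map and the main theorem. For a relatively compact open set $U\subseteq G$, identify $A\otimes\K(L^2(U))$ with the compact operators on the Hilbert $A$-module $L^2(U,A)$. Kernels $k\in C_c(U\times U,A)$, acting as integral operators, form a dense $*$-subalgebra, with
\[
(kk')(x,y)=\int_G k(x,w)k'(w,y)\,dw,\qquad k^*(x,y)=k(y,x)^*,
\]
and $\|k\|\leq\vol(U)\|k\|_\infty$. Kernels are extended by zero to $G\times G$.

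\begin{lemma}\label{lem:per}
Let $H\leq G$ be discrete and cocompact, and let $U\subseteq G$ be a relatively compact open set on which $q$ is injective. The formula
\[
\Theta(k)(t,z)=\sum_{x\in z}\alpha_x\bigl(k(x,t^{-1}x)\bigr)\qquad\bigl(k\in C_c(U\times U,A)\bigr)
\]
defines a $*$-homomorphism $\Theta\colon A\otimes\K(L^2(U))\to B_{G/H}$.
\end{lemma}

\begin{proof}
As a function of $(t,x)$, the expression $\Theta(k)(t,xH)$ is a locally finite sum over $H$ of continuous functions. At most one term is nonzero, and all terms vanish unless $t\in UU^{-1}$. So $\Theta(k)\in C_c(G\times G/H,A)$, and
\begin{equation}\label{eq:sup}
\|\Theta(k)\|\leq\vol(UU^{-1})\,\|k\|_\infty .
\end{equation}
The group $G$ is unimodular, and \eqref{eq:conv} gives
\begin{align*}
\Theta(k)^*(t,z)&=\sum_{x\in z}\alpha_x\bigl(k(t^{-1}x,x)\bigr)^*=\Theta(k^*)(t,z),\\
\bigl(\Theta(k)*\Theta(k')\bigr)(t,z)&=\int_G\sum_{x,x'\in z}\alpha_x\bigl(k(x,r^{-1}x)\bigr)\,\alpha_{x'}\bigl(k'(r^{-1}x',t^{-1}x')\bigr)\,dr .
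\end{align*}
In a nonzero term of the last sum, $r^{-1}x$ and $r^{-1}x'$ are points of $U$ in the same coset, so $x=x'$. Substituting $w=r^{-1}x$ turns the integral into $\Theta(kk')(t,z)$. Thus $\Theta$ is a $*$-homomorphism on kernels.

For orthonormal $e_1,\dots,e_n\in C_c(U)$, the kernels $\sum_{m,m'}a_{mm'}\,e_m(x)\overline{e_{m'}(y)}$ with $a_{mm'}\in A$ form a C*-subalgebra isomorphic to $M_n(A)$. On it the $*$-homomorphism $\Theta$ is contractive. By Gram--Schmidt, the union of these subalgebras is the algebraic tensor product of $C_c(U)$, $C_c(U)$ and $A$, which is uniformly dense in $C_c(U\times U,A)$. By \eqref{eq:sup}, $\Theta$ is therefore contractive on all kernels, and it extends by continuity.
\end{proof}

\begin{theorem}\label{thm:dimnuc}
If $\sigma$ is a regular sequence of closed cocompact subgroups of $G$, then
\[
\dimnuc^{+1}(A\rtimes_\alpha G)\leq \asdim^{+1}(\Box_\sigma G)\cdot\dimrok^{+1}(\alpha,\sigma)\cdot\dimnuc^{+1}(A).
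\]
\end{theorem}

\begin{proof}
We may assume that $s=\asdim(\Box_\sigma G)$, $d=\dimrok(\alpha,\sigma)$ and $n=\dimnuc(A)$ are finite. Fix a finite set $F\subseteq C_c(G,A)$ and $\varepsilon>0$, and choose $R$ such that
\[
\frac{s+1}{R^2}\int_G|t|^2\,\|f(t)\|\,dt<\frac{\varepsilon}{d+1}\qquad(f\in F).
\]
Take $H$, $U_i$, $\xi_i$ and $c$ from Lemma~\ref{lem:box}. Put $C_i=A\otimes\K(L^2(U_i))$, and let $\Theta_i\colon C_i\to B_{G/H}$ be given by Lemma~\ref{lem:per}.

In the regular representation $\Lambda$ of $E$ on $L^2(G,A)$, a function $f\in C_c(G,A)$ acts by the kernel $\alpha_{x^{-1}}(f(xy^{-1}))$. So $\xi_i\Lambda(f)\xi_i$ has the kernel
\[
(x,y)\mapsto\xi_i(x)\,\alpha_{x^{-1}}\bigl(f(xy^{-1})\bigr)\,\xi_i(y),
\]
which lies in $C_c(U_i\times U_i,A)$. Hence $\Psi_i(b)=\xi_i\Lambda(b)\xi_i$ defines a c.p.c.\ map $E\to C_i$. Inserting these kernels into the formula for $\Theta_i$ yields
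\[
\sum_{i=0}^s\Theta_i\Psi_i(f)(t,z)=c(t,z)\,f(t).
\]
By Lemma~\ref{lem:box} and the choice of $R$, it follows that $\|j(f)-\sum_i\Theta_i\Psi_i(f)\|<\varepsilon/(d+1)$ for $f\in F$. Since $\dimrok(\alpha,H)\leq d$, Lemma~\ref{lem:rok} provides c.p.c.\ order zero maps $\Phi_0,\dots,\Phi_d\colon B_{G/H}\to E_\infty$ with
\[
\Bigl\|f-\sum_{l=0}^d\sum_{i=0}^s\Phi_l\Theta_i\Psi_i(f)\Bigr\|<\varepsilon\qquad(f\in F).
\]

By \ref{F3}, $\dimnuc(C_i)\leq n$. Choose approximations $\sum_{m=0}^n\gamma_{i,m}\kappa_{i,m}$ of $\mathrm{id}_{C_i}$, as in the definition of nuclear dimension, so accurate on $\Psi_i(F)$ that still
\[
\Bigl\|f-\sum_{l=0}^d\sum_{i=0}^s\sum_{m=0}^n(\Phi_l\Theta_i\gamma_{i,m})\circ(\kappa_{i,m}\Psi_i)(f)\Bigr\|<\varepsilon\qquad(f\in F).
\]
Each $\kappa_{i,m}\Psi_i$ is a c.p.c.\ map from $E$ to a finite-dimensional algebra, and each $\Phi_l\Theta_i\gamma_{i,m}$ is c.p.c.\ order zero. Lift the latter maps to $\ell^\infty(\N,E)$ by \ref{F2}, and evaluate at a sufficiently large coordinate. This gives the same inequality with order zero maps into $E$. There are $(d+1)(s+1)(n+1)$ summands, as required.
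\end{proof}

\section{$D$-absorption of crossed products}\label{sec:absorb}

We turn to a strongly self-absorbing C*-algebra $D$. Such an algebra is separable, unital, simple and nuclear, and it is isomorphic to its finite and infinite tensor powers \cite{TW07}. It is also $K_1$-injective \cite{Win11}, so the following results apply.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} A separable C*-algebra $C$ is $D$-absorbing if $D$ embeds unitally into $F_\infty(C)$ (\cite[Section~2]{TW07} and \cite{Kir06}).
\item\label{D2} A separable $C(X)$-algebra over a finite-dimensional compact metrizable space is $D$-absorbing if all its fibers are \cite[Section~4]{HRW07}.
\end{enumerate}

\begin{theorem}\label{thm:absorb}
Let $\sigma$ be regular, and suppose that $s=\asdim(\Box_\sigma G)$ and $d=\dimrok^{\mathrm c}(\alpha,\sigma)$ are finite. If $A$ is $D$-absorbing, then so is $A\rtimes_\alpha G$.
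\end{theorem}

\begin{proof}
Let $I=\{0,\dots,s\}\times\{0,\dots,d\}$. We claim that for finite sets $F\subseteq C_c(G,A)$ and $S\subseteq D$, and for $\varepsilon>0$, there are c.p.c.\ maps $\psi_\nu\colon D\to E$, $\nu\in I$, such that the elements
\begin{equation}\label{eq:four}
\begin{gathered}
\Bigl(1-\sum_{\nu}\psi_\nu(1)\Bigr)f,\qquad \bigl(\psi_\nu(u)\psi_\nu(v)-\psi_\nu(1)\psi_\nu(uv)\bigr)f,\\
[\psi_\nu(u),f],\qquad [\psi_\nu(u),\psi_{\nu'}(v)]f
\end{gathered}
\end{equation}
have norm less than $\varepsilon$ whenever $f\in F$, $u,v\in S$ and $\nu\neq\nu'$.

Take $H$, $\xi_i$ and $c$ from Lemma~\ref{lem:box}, for an $R$ to be specified. Commuting towers $\varphi_0,\dots,\varphi_d$ for $H$ generate a unital invariant commutative subalgebra $C(Y)\subseteq F_\infty^{(\alpha)}(A)$. Applied to this inclusion, Lemma~\ref{lem:rok} gives a $*$-homomorphism $\Phi\colon B_Y\to E_\infty$ with $\Phi(j(b))=b$. It is enough to find maps into $\M(B_Y)$ that satisfy the claim with $j(f)$ in place of $f$. Indeed, we can then compress them by an approximate unit of $B_Y$, compose with $\Phi$, lift by the Choi--Effros theorem \cite{CE76}, and take a large coordinate.

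By \ref{F1}, $\varphi_l(g)(y)=w_l(y)\,g(p_l(y))$, where $w_l=\varphi_l(1)$ is invariant and $p_l\colon\{w_l>0\}\to G/H$ is continuous and equivariant. For $\nu=(i,l)$ and $m\in\M(A)$, put
\[
\theta_\nu(m)(y)=w_l(y)\sum_{x\in p_l(y)}\xi_i(x)^2\,\alpha_x(m),
\]
read as $0$ where $w_l(y)=0$. This is a bounded strictly continuous function of $y$, hence a multiplier of $C(Y,A)$ and of $B_Y$. At each $y$, the map $\theta_\nu$ is an automorphism of $\M(A)$ times a scalar in $[0,1]$. Also $\sum_\nu\theta_\nu(1)=1$, since $c(1,z)=1$. Thus, for any unital $*$-homomorphisms $\kappa_\nu\colon D\to\M(A)$, the maps $\psi_\nu=\theta_\nu\kappa_\nu$ make the first two elements in \eqref{eq:four} vanish.

For $T=\psi_\nu(u)$, the third element is the function
\begin{equation}\label{eq:comm}
t\mapsto[T,f(t)]+f(t)\bigl(T-\beta_t(T)\bigr).
\end{equation}
Applying $\beta_t$ to $\theta_\nu(m)$ replaces $\xi_i(x)$ by $\xi_i(t^{-1}x)$. So, by Cauchy--Schwarz,
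\[
\|T-\beta_t(T)\|\leq 2\|u\|\sup_z\sqrt{2-2c(t,z)}\leq\sqrt{8(s+1)}\,\|u\|\,|t|/R .
\]
Choose $R$, depending only on $s$, $F$, $S$ and $\varepsilon$, so that the second summand of \eqref{eq:comm} has $L^1$-norm less than $\varepsilon/2$.

It remains to choose the $\kappa_\nu$. Let $K=\bigcup_i\operatorname{supp}\xi_i$. At a point $(t,y)$, the first summand of \eqref{eq:comm} and the fourth element in \eqref{eq:four} are bounded in norm by the norms of
\[
[\kappa_\nu(u),a]\qquad\text{and}\qquad[\kappa_\nu(u),m]a=[\kappa_\nu(u),ma]-m[\kappa_\nu(u),a],
\]
respectively, where $a=\alpha_{x^{-1}}(f(t))$ and $m=\alpha_{x^{-1}x'}(\kappa_{\nu'}(v))$ for some $x,x'\in K$. Once $\kappa_{\nu'}$ is fixed, $a$ and $ma$ range over compact subsets of $A$. As $A\cong A\otimes D^{\otimes\infty}$, there are unital $*$-homomorphisms $D\to\M(A)$ under which $S$ commutes with a given compact subset of $A$ as nearly as we like. Choosing the $\kappa_\nu$ one after another therefore proves the claim.

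Let $F$ and $S$ increase to dense subsets, and let $\varepsilon\to0$. We obtain c.p.c.\ maps $\psi_\nu\colon D\to F_\infty(E)$ with commuting ranges such that $\sum_\nu\psi_\nu(1)=1$ and $\psi_\nu(u)\psi_\nu(v)=\psi_\nu(1)\psi_\nu(uv)$. In the C*-algebra $Q$ generated by their ranges, the elements $\psi_\nu(1)$ are central. So $Q$ is a $C(X)$-algebra over their joint spectrum $X\subseteq[0,1]^I$. The fiber at $\lambda\in X$ is generated by the commuting unital $*$-homomorphisms $\psi_\nu/\lambda_\nu$ with $\lambda_\nu>0$, and is thus isomorphic to $D$. By \ref{D2}, $Q$ contains a unital copy of $D$, and \ref{D1} finishes the proof.
\end{proof}

\section{Stability of crossed products}\label{sec:stable}

Finally, we deduce stability from Lemma~\ref{lem:rok} and two classical results.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} For a closed cocompact $H\leq G$, we have $B_{G/H}\cong(A\rtimes_\alpha H)\otimes\K(L^2(G/H))$, where $G/H$ carries a quasi-invariant measure (\cite{Gre80}; see also \cite[Chapter~4]{Wil07}).
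\item\label{S2} A separable C*-algebra $C$ is stable if the following holds: for each $\varepsilon>0$ and each $a\in C_+$ with $ea=a$ for some $e\in C_+$, there is $y\in C$ with $\|y^*y-a\|<\varepsilon$ and $\|ay\|<\varepsilon$ \cite[Theorem~2.1 and Proposition~2.2]{HR98}.
\end{enumerate}

\begin{theorem}\label{thm:stable}
Let $H\leq G$ be closed, cocompact and not open. If $d=\dimrok(\alpha,H)$ is finite, then $A\rtimes_\alpha G$ is stable.
\end{theorem}

\begin{proof}
Since $H$ is not open, $G/H$ is infinite, so $B=B_{G/H}$ is stable by \ref{S1}. Hence there are isometries $S_k\in\M(B)$ with $bS_k\to0$ for all $b\in B$.

Let $a\in E_+$ and $\varepsilon>0$ be as in \ref{S2}. Choose an approximate unit $(e_n)$ of $E$ with $e_1a=a$ and $e_{n+1}e_n=e_n$ \cite[Lemma~3.2]{HRW07}. Then $(j(e_n))$ is an approximate unit of $B$, because $j(E)\,C(G/H)$ spans a dense subspace of $B$. Given $n$, put $v=S_k\,j(a)^{1/2}$. Then $v^*v=j(a)$, and by taking first $k$ and then $m>n$ large we get
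\[
\|v^*j(e_m-e_n)v-j(a)\|<\varepsilon/(d+1).
\]
Doing this $d+1$ times, we find $n_0<m_0<\dots<n_d<m_d$ and corresponding $v_0,\dots,v_d\in B$. The positive elements $a_l=e_{m_l}-e_{n_l}$ are orthogonal to each other and to $a$.

Write the maps of Lemma~\ref{lem:rok} as $\Phi_l=\pi_l(\tau\otimes\cdot\,)$, and put $y_l=\pi_l\bigl(\tau^{1/2}\otimes j(a_l)^{1/2}v_l\bigr)\in E_\infty$. Then
\[
y_l^*y_l=\Phi_l\bigl(v_l^*j(a_l)v_l\bigr),\qquad y_ly_l^*\leq\|a\|\,\Phi_l(j(a_l))\leq\|a\|\,a_l .
\]
The second relation gives $ay_l=0$, and $y_l^*y_{l'}=0$ for $l\neq l'$. Thus $y=\sum_ly_l$ satisfies $ay=0$ and
\[
\|y^*y-a\|=\Bigl\|\sum_{l=0}^d\Phi_l\bigl(v_l^*j(a_l)v_l-j(a)\bigr)\Bigr\|<\varepsilon .
\]
A sufficiently late term of a sequence representing $y$ verifies \ref{S2}.
\end{proof}

\begin{thebibliography}{HSWW17}

\bibitem[BS16]{BS16} S.~Barlak and G.~Szab\'o, \emph{Sequentially split $*$-homomorphisms between C*-algebras}, Internat. J. Math. \textbf{27} (2016).

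\bibitem[CFW26]{CFW26} X.~Cao, X.~Fang and J.~Wu, \emph{Rokhlin dimension for actions of residually compact groups}, arXiv:2601.15694.

\bibitem[CE76]{CE76} M.-D.~Choi and E.~G.~Effros, \emph{The completely positive lifting problem for C*-algebras}, Ann. of Math. \textbf{104} (1976).

\bibitem[DE14]{DE14} A.~Deitmar and S.~Echterhoff, \emph{Principles of harmonic analysis}, 2nd ed., Springer, 2014.

\bibitem[EFR23]{EFR23} U.~Enstad, G.~Favre and S.~Raum, \emph{Free actions of polynomial growth Lie groups and classifiable C*-algebras}, arXiv:2307.15013.

\bibitem[Gar17]{Gar17} E.~Gardella, \emph{Regularity properties and Rokhlin dimension for compact group actions}, Houston J. Math. \textbf{43} (2017).

\bibitem[GHS21]{GHS21} E.~Gardella, I.~Hirshberg and L.~Santiago, \emph{Rokhlin dimension: duality, tracial properties, and crossed products}, Ergodic Theory Dynam. Systems \textbf{41} (2021).

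\bibitem[Gre78]{Gre78} P.~Green, \emph{The local structure of twisted covariance algebras}, Acta Math. \textbf{140} (1978).

\bibitem[Gre80]{Gre80} P.~Green, \emph{The structure of imprimitivity algebras}, J. Funct. Anal. \textbf{36} (1980).

\bibitem[HRW07]{HRW07} I.~Hirshberg, M.~R{\o}rdam and W.~Winter, \emph{$C_0(X)$-algebras, stability and strongly self-absorbing C*-algebras}, Math. Ann. \textbf{339} (2007).

\bibitem[HSWW17]{HSWW17} I.~Hirshberg, G.~Szab\'o, W.~Winter and J.~Wu, \emph{Rokhlin dimension for flows}, Comm. Math. Phys. \textbf{353} (2017).

\bibitem[HWZ15]{HWZ15} I.~Hirshberg, W.~Winter and J.~Zacharias, \emph{Rokhlin dimension and C*-dynamics}, Comm. Math. Phys. \textbf{335} (2015).

\bibitem[HW21]{HW21} I.~Hirshberg and J.~Wu, \emph{The nuclear dimension of C*-algebras associated to topological flows and orientable line foliations}, Adv. Math. \textbf{386} (2021).

\bibitem[HR98]{HR98} J.~Hjelmborg and M.~R{\o}rdam, \emph{On stability of C*-algebras}, J. Funct. Anal. \textbf{155} (1998).

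\bibitem[Izu04]{Izu04} M.~Izumi, \emph{Finite group actions on C*-algebras with the Rohlin property, I}, Duke Math. J. \textbf{122} (2004).

\bibitem[Kir06]{Kir06} E.~Kirchberg, \emph{Central sequences in C*-algebras and strongly purely infinite algebras}, in: Operator Algebras: The Abel Symposium 2004, Springer, 2006.

\bibitem[KW04]{KW04} E.~Kirchberg and W.~Winter, \emph{Covering dimension and quasidiagonality}, Internat. J. Math. \textbf{15} (2004).

\bibitem[Str74]{Str74} R.~A.~Struble, \emph{Metrics in locally compact groups}, Compositio Math. \textbf{28} (1974).

\bibitem[Sza19]{Sza19} G.~Szab\'o, \emph{Rokhlin dimension: absorption of model actions}, Anal. PDE \textbf{12} (2019).

\bibitem[SWZ19]{SWZ19} G.~Szab\'o, J.~Wu and J.~Zacharias, \emph{Rokhlin dimension for actions of residually finite groups}, Ergodic Theory Dynam. Systems \textbf{39} (2019).

\bibitem[TW07]{TW07} A.~S.~Toms and W.~Winter, \emph{Strongly self-absorbing C*-algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007).

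\bibitem[Wil07]{Wil07} D.~P.~Williams, \emph{Crossed products of C*-algebras}, Math. Surveys Monogr. 134, Amer. Math. Soc., 2007.

\bibitem[Win11]{Win11} W.~Winter, \emph{Strongly self-absorbing C*-algebras are $\mathcal Z$-stable}, J. Noncommut. Geom. \textbf{5} (2011).

\bibitem[WZ09]{WZ09} W.~Winter and J.~Zacharias, \emph{Completely positive maps of order zero}, M\"unster J. Math. \textbf{2} (2009).

\bibitem[WZ10]{WZ10} W.~Winter and J.~Zacharias, \emph{The nuclear dimension of C*-algebras}, Adv. Math. \textbf{224} (2010).

\end{thebibliography}

\end{document}
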